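\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\F}{\mathbb F_2}

\begin{document}

\title{Symmetric units in modular group algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bovdi, Kov\'acs and Sehgal determined when the symmetric units of $KG$
form a group, for $G$ a locally finite $p$-group and $K$ a commutative ring
of characteristic $p$. Their proof rests on an earlier classification of
$2$-groups, whose last step comes from a computer library. We give a short
self-contained proof, which compares the squares of group elements and
finds the exceptional groups by a parity count.
\end{abstract}

\maketitle

For a group $G$ and a commutative ring $K$ with identity, write
$a\mapsto a^*$ for the $K$-linear map of $KG$ that sends each element of
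$G$ to its inverse. This map reverses products, and its fixed points are
the \emph{symmetric} elements of $KG$.

A product of symmetric units need not be symmetric. Bovdi, Kov\'acs and
Sehgal \cite{BKS} found the modular group algebras in which it always is,
and the purpose of this note is to prove their theorem from first
principles. They take $G$ locally finite; we need only that its elements
have $p$-power order.

\begin{theorem}
Suppose that $K$ is a commutative ring of prime characteristic $p$ and
that $G$ is a nonabelian $p$-group. For the symmetric units of $KG$ to form
a group under multiplication, it is necessary and sufficient that $p=2$
and $G=E\times H$, where $E$ is elementary abelian and $H$ is of one of the
following types:
\begin{enumerate}
\item[(i)] some element $b$ of order $4$ in $H$ acts by inversion on an
abelian subgroup $A$ of index $2$;
\item[(ii)] $H\cong Q_8\times C_4$ or $H\cong Q_8\times Q_8$;
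\item[(iii)] $H$ is the central product of
$M=\gp{\,x,y\mid x^4=y^4=1,\ x^2=[y,x]\,}$ and $Q_8$ in which $x^2y^2$ is
identified with the involution of $Q_8$;
\item[(iv)] $H\cong H_{32}$ or $H\cong H_{245}$.
\end{enumerate}
\end{theorem}

Here $Q_8$ is the quaternion group, $C_4$ is cyclic of order $4$, and
\begin{align*}
H_{32}=\bigl\langle\,x,y,u\bigm|\ &x^4=y^4=1,\quad x^2=[y,x],\\
 &y^2=u^2=[u,x],\quad x^2y^2=[u,y]\,\bigr\rangle,\\
H_{245}=\bigl\langle\,x,y,u,v\bigm|\ &x^4=y^4=[v,u]=1,\quad
 x^2=v^2=[y,x]=[v,y],\\
 &y^2=u^2=[u,x],\quad x^2y^2=[u,y]=[v,x]\,\bigr\rangle.
\end{align*}
We put $[g,h]=g^{-1}h^{-1}gh$ and say that $h$ \emph{inverts} $g$ if
$h^{-1}gh=g^{-1}$. The relation $x^2=[y,x]$ says that $y$ inverts $x$, so
$M$ is a semidirect product of order $16$.

In \cite{BKS}, the case of exponent $4$ is referred to a classification by
Bovdi and Kov\'acs \cite[Lemma 1.4]{BK}. That in turn uses a list which
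O'Brien extracted from the CAYLEY library of groups of order dividing $128$
\cite[Lemma 4.1]{BK}. Lemmas 3 and 4 below take the place of these two
results. Lemma 1 removes the other classifications used in \cite{BKS}, those
of the groups of order $16$ and of the $2$-groups with a cyclic subgroup of
index $2$. For more general group rings see \cite{Bo,Br}, and for a
related classification in which the groups (iv) occur see Janko \cite{Ja};
none of these results is used here.

The opening reduction, up to the comparison of terms in \eqref{eight},
follows \cite{BKS}, and our Lemma 2 generalizes the argument of Lemma 2
there. The factor $E$ is split off as in \cite[Lemma 2.3]{BK}. Treating
squaring as a quadratic map is standard (see, for instance, \cite{Hi}).
The parity principle in Lemma 4 is that of Chevalley and Warning, and its
use to bound the dimension is also known; see \cite[Lemma A.23]{Su} for a
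recent instance.

\medskip

We begin the proof by translating the question into a condition on squares.

The symmetric units include $1$ and are closed under inversion, and
$(ab)^*=ba$ for symmetric $a$ and $b$. So they form a group exactly when
they commute. The symmetric elements are spanned by the $t\in G$ with
$t^2=1$ together with the elements
\[
g+g^{-1}-1=1+g^{-1}(g-1)^2\qquad(g\in G).
\]
All of these are symmetric units, because $(g-1)^{p^n}=g^{p^n}-1=0$ for
large $n$. Hence \emph{the symmetric units form a group exactly when all
symmetric elements commute.}

We claim that this is equivalent to the following condition.
\[
\text{If $gh\ne hg$, then two of $g^2$, $h^2$, $(gh)^2$ are the same
involution.}\tag{$*$}
\]
We shall often use the fact that, in any group,
\begin{equation}\label{inv}
(gh)^2=h^2\iff h\text{ inverts }g,\qquad
(gh)^2=g^2\iff g\text{ inverts }h.
\end{equation}

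Suppose that the symmetric elements commute, and let $t$ be an involution.
Then $t$ commutes with all elements of square $1$. If $g^2\neq1$, then $t$
commutes with $g+g^{-1}$, so it centralizes or inverts $g$. In the latter
case $(gt)^2=1$, so $t$ commutes with $gt$ and hence with $g$. Thus
involutions are central.

Now let $gh\ne hg$. None of $g$, $h$, $gh$ is central, so none has square
$1$. In
\begin{equation}\label{eight}
(g+g^{-1})(h+h^{-1})=(h+h^{-1})(g+g^{-1})
\end{equation}
the term $gh$ must equal one of the other seven terms, and it differs from
$gh^{-1}$, $g^{-1}h$, $hg$ and $h^{-1}g^{-1}$. The remaining possibilities
say that \emph{$g^2=h^{-2}$, or one of $g$, $h$ inverts the other.} If it
happens that $g^2=h^2=c$, then $c$ commutes with both $g$ and $h$, and
either alternative gives $c=c^{-1}$. So a common square of two noncommuting
elements is always an involution. For a general noncommuting pair, the
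alternatives and \eqref{inv} show that one of the noncommuting pairs
$(g,h^{-1})$, $(gh,h)$, $(gh,g)$ has a common square. This square is an
involution, and $(*)$ follows.

Conversely, assume $(*)$. Then $p=2$, since $G$ is nonabelian. If an
involution $t$ did not commute with $h$, then $(*)$ would give $(th)^2=h^2$,
so $h$ would invert, that is, centralize $t$. Thus involutions are central,
and it remains to check \eqref{eight} for noncommuting $g$, $h$. If $h$
inverts $g$, then $h$ commutes with $g+g^{-1}$ and \eqref{eight} holds;
likewise if $g$ inverts $h$. Otherwise $g^2=h^2=c$ is a central involution,
and both sides of \eqref{eight} are multiples of $(1+c)^2=0$. We have proved:

\begin{lemma}
The symmetric units of $KG$ form a group if and only if $G$ satisfies $(*)$.
In that case $p=2$ and $\Omega=\{\,t\in G\mid t^2=1\,\}$ is a central
subgroup. \qed
\end{lemma}

In the next two lemmas, $G$ is a nonabelian $2$-group satisfying $(*)$.

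\begin{lemma}
Let $N$ be a subgroup of $G$, and put $X=\{\,t\in G\mid t^2\notin N\,\}$.
If $X$ is nonempty and its elements commute, then $G$ is of type
\textup{(i)}.
\end{lemma}

\begin{proof}
The subgroup $A=\gp X$ is abelian, hence proper. Let $b\notin A$ and
$t\in X$. Then $b^2$ and $(tb)^2$ lie in $N$ while $t^2$ does not. So $t$
and $b$ do not commute, and $(*)$ shows that $(tb)^2=b^2$ is an involution.
Thus every element outside $A$ has order $4$ and inverts all of $X$, hence
all of $A$. The product of two such elements centralizes $t$, and so lies
in $A$. Therefore $A$ has index $2$.
\end{proof}

\begin{lemma}
If $G$ is not of type \textup{(i)}, then its squares generate a subgroup of
$\Omega$ of order at most $4$.
\end{lemma}

\begin{proof}
By $(*)$, elements whose squares lie outside $\Omega$ commute with each
other. By Lemma 2 there are no such elements. So $G/\Omega$ is elementary
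abelian, commutation is bilinear with values in $\Omega$, and
$(gh)^2=g^2h^2[g,h]$. Now $h$ inverts $g$ exactly when $[g,h]=g^2$, and
$(*)$ gives
\begin{equation}\label{rule}
[g,h]\in\{1,\,g^2,\,h^2\}\qquad\text{whenever }g^2\ne h^2.
\end{equation}

Suppose first that noncommuting elements always have equal squares, and
take such a pair $g$, $h$. An element $t$ with $t^2\notin\gp{g^2}$ would
commute with both, and then $gt$ and $h$ would be noncommuting elements with
different squares. So all squares lie in $\gp{g^2}$.

Otherwise, \eqref{rule} provides $x$ and $b$ with $[x,b]=x^2\ne1$ and
$x^2\ne b^2$. Then $N=\gp{x^2,b^2}$ has order $4$. Define $X$ as in Lemma 2.
We claim that \emph{$b$ inverts every $t\in X$.} If it does not invert $t$,
then $[t,b]\in\gp{b^2}$ by \eqref{rule}, which also leaves two possibilities
for $[t,x]$.
\begin{itemize}
\item If $[t,x]\in\gp{x^2}$, then $(tx)^2\notin N$ and
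$[tx,b]\in x^2\gp{b^2}$, so the pair $tx$, $b$ violates \eqref{rule}.
\item If $[t,x]=t^2$, then $(tb)^2\in t^2\gp{b^2}$ and $[tb,x]=t^2x^2$, so
the pair $tb$, $x$ violates \eqref{rule}.
\end{itemize}
This proves the claim, not only for $b$ but for every element that inverts
$x$ and has square $b^2$. One such element is $xb$, so $x$ centralizes $X$.
But then $tb$ is another, for each $t\in X$, and so $t$ centralizes $X$.
By Lemma 2, $X$ is empty.
\end{proof}

In the situation of Lemma 3, let $\Phi$ be the subgroup generated by the
squares. Write $\Omega=E\times\Phi$, and let $H/\Phi$ be a complement to
$\Omega/\Phi$ in the elementary abelian group $G/\Phi$. Then $G=E\times H$,
and all involutions of $H$ lie in $\Phi$. We have to identify $H$.

Consider for a moment any group $H$ with a central elementary abelian
$2$-subgroup $\Phi$ containing all squares. Regard $\Phi$ and $V=H/\Phi$ as
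vector spaces over $\F$, written additively. Squaring and commutation induce
a map $q\colon V\to\Phi$ and an alternating bilinear map
$B\colon V\times V\to\Phi$, related by
\begin{equation}\label{quad}
q\Bigl(\sum_i\xi_ie_i\Bigr)=\sum_i\xi_i\,q(e_i)
 +\sum_{i<j}\xi_i\xi_j\,B(e_i,e_j)\qquad(\xi_i\in\F,\ e_i\in V).
\end{equation}
If $e_1,\dots,e_d$ is a basis, the values $q(e_i)$ and $B(e_i,e_j)$, $i<j$,
determine $H$, since they tell us how to collect any product of
representatives of the $e_i$. These values may be prescribed freely: let $f$
be bilinear with $f(e_i,e_j)$ equal to $B(e_i,e_j)$, $q(e_i)$ or $0$ according
as $i<j$, $i=j$ or $i>j$, and multiply in $V\times\Phi$ by
$(s,z)(s',z')=(s+s',\,z+z'+f(s,s'))$.

The groups (iv) are of this kind, with $\Phi=\gp{x^2,y^2}$. Indeed, $x^2$
and $y^2$ are central in $\gp{x,y}$ because $y$ inverts $x$. Next, $y^2=u^2$
commutes with $u$, and so does $x^2$ since $[u,x^2]=[u,x]^2=1$. In $H_{245}$,
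both $x^2=v^2$ and $y^2=u^2$ commute with $v$. So $\Phi$ is central, and the
relations merely prescribe $q$ and $B$ on the generators. Consequently
$H_{245}$ has order $64$, and $H_{32}$ is its subgroup $\gp{x,y,u}$ of order
$32$. By \eqref{quad}, the fifteen nontrivial cosets of $\Phi$ in $H_{245}$
have the following squares.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\text{square}&\multicolumn{5}{c}{\text{coset representatives}}\\ \hline
x^2&x&v&xu&xyu&xyv\\
y^2&y&u&xy&yv&xyuv\\
x^2y^2&yu&xv&uv&xuv&yuv
\end{array}
\end{equation}

\begin{lemma}
Let $H$ be a nonabelian group with a central elementary abelian subgroup
$\Phi$, of order $2$ or $4$, that contains all squares and all involutions.
Then $H$ is of one of the types \textup{(i)--(iv)}.
\end{lemma}

\begin{proof}
View $\Phi$ as a subspace of a plane $\{0,\alpha,\beta,\gamma\}$. As $q$
vanishes only at $0$, the nonzero vectors of $V$ fall into three
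\emph{classes} $V_\omega=q^{-1}(\omega)$, for $\omega=\alpha,\beta,\gamma$.
We permute these three names as convenient. The characteristic function of
$V_\omega\cup\{0\}$ is $\chi_\omega=1+\lambda\circ q$, where $\lambda$ is the
linear form with kernel $\gp\omega$. By \eqref{quad}, it is a polynomial of
degree at most $2$ on each finite-dimensional subspace.

A polynomial of degree less than $n$ sums to zero over $\F^n$, because each
of its monomials omits a variable. With $d=\dim V$, this has three
consequences.
\begin{enumerate}
\item[(a)] $d\le4$, since $\chi_\alpha\chi_\beta$ is the characteristic
function of $\{0\}$ and would sum to $1$ over a subspace of dimension $5$.
\item[(b)] If $d\ge3$, each class has odd size, since
$\sum_s\chi_\omega(s)=0$. In particular $|\Phi|=4$.
\item[(c)] If $d=4$, the vectors in each class add up to $0$, since
$\sum_s\chi_\omega(s)s=0$.
\end{enumerate}

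We note two ways of recognizing groups. If $q$ is constant outside a
hyperplane $A/\Phi$, then by \eqref{inv} any $b\notin A$ inverts all of $A$;
so $A$ is abelian and $H$ is of type (i). If the three nonzero vectors of a
plane lie in $V_\omega$, then representatives of two of them generate a copy
of $Q_8$ with centre $\gp\omega$.

As $H$ is nonabelian, $d\ge2$. If $d=2$, the values of $q$ on the three
nonzero vectors cannot be distinct, for then their sum would be $0$ and $B$
would vanish. So $q$ is constant outside a hyperplane, and $H$ is of type (i).

\smallskip
\emph{Suppose that $d=3$.} Three odd numbers with sum $7$ include a $1$, so
we may take $V_\gamma=\{r\}$. The other six nonzero vectors form three pairs
$\{s,s+r\}$. Call a pair \emph{mixed} if it meets both $V_\alpha$ and
$V_\beta$. The linear function $B(s,r)=q(s)+q(s+r)+\gamma$ of $s$ is $0$ on
mixed pairs and $\gamma$ on the others. Its kernel is $V$ or a plane through
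$r$, so either all three pairs are mixed or just one is.

If all are mixed, $r$ is represented by a central element with square
$\gamma$. The sums of the vectors in $V_\alpha$ and in $V_\beta=V_\alpha+r$
lie in $\gp r$ and differ by $r$. So one of these classes has sum $0$, and
yields a $Q_8$ with centre $\gp\alpha$ or $\gp\beta$. Thus
$H\cong Q_8\times C_4$.

If just one pair is mixed, the other two make up the complement of a
hyperplane. If they lie in the same class, $H$ is of type (i). If not, let
$\{y,u\}$ be the pair in $V_\beta$, and take $x$ from the pair in $V_\alpha$.
The mixed pair is $\{x+y,x+u\}$, and after interchanging $y$ and $u$ if
necessary we have $q(x+y)=\beta$ and $q(x+u)=\alpha$. Then $B(y,x)=\alpha$,
$B(u,x)=\beta$ and $B(u,y)=\gamma$. These are the relations of $H_{32}$.

\smallskip
\emph{Suppose that $d=4$.} The class sizes are odd, add up to $15$, and by
(c) are not $1$. So either some class has size $3$ or all have size $5$.

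Let $|V_\gamma|=3$. By (c), $R=V_\gamma\cup\{0\}$ is a plane, and it yields
a subgroup $Q\cong Q_8$ with centre $\gp\gamma$. For $r\in R$ and $s\notin R$,
both $q(s)$ and $q(s+r)$ lie in $\{\alpha,\beta\}$, so $B(s,r)\in\gp\gamma$.
Thus $B$ maps $V\times R$ into $\gp\gamma$. Since it is nondegenerate on $R$,
we have $V=P\oplus R$ with $B(P,R)=0$. The three nonzero vectors of $P$ lie
in $V_\alpha\cup V_\beta$. If they lie in one class, then
$H\cong Q_8\times Q_8$. Otherwise we may name them so that $q(x)=\alpha$ and
$q(y)=q(x+y)=\beta$, whence $B(y,x)=\alpha$. Representatives of $x$ and $y$
then generate a copy of $M$ which centralizes $Q$ and meets it in
$\gp\gamma=\gp{x^2y^2}$. So $H$ is of type (iii).

Finally, let all classes have size $5$, and write
$V_\gamma=\{e_1,\dots,e_5\}$. These vectors add up to $0$. No proper nonempty
subset of them does, since it or its complement has only one or two elements.
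So $e_1,\dots,e_4$ is a basis, and $V_\alpha\cup V_\beta$ consists of the ten
sums $e_i+e_j$ with $i<j$. Form a graph on $\{1,\dots,5\}$ by joining $i$ to
$j$ when $B(e_i,e_j)=q(e_i+e_j)$ is $\alpha$ rather than $\beta$. It has five
edges, and its degrees are even because
\[
\sum_{j\ne i}B(e_i,e_j)=B(e_i,e_i)=0.
\]
It is therefore an edge-disjoint union of cycles, and so a pentagon. Numbering
the $e_i$ around the pentagon fixes all the $q(e_i)$ and $B(e_i,e_j)$. Hence,
up to isomorphism, at most one group falls under this case. By \eqref{table},
$H_{245}$ does.
\end{proof}

The necessity of the conditions in the Theorem is now established.

\medskip

For sufficiency we verify $(*)$ and apply Lemma 1. The factor $E$ affects
neither squares nor commutators, so it is enough to consider noncommuting
elements $g$, $h$ of $H$.

In type (i), $b\notin A$ because $b$ does not invert itself. By \eqref{inv},
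every element outside $A$ has the involution $b^2$ as its square, and two of
$g$, $h$, $gh$ lie outside $A$.

In the other types, $H$ has a central elementary abelian subgroup $\Phi$ of
order $4$ containing all squares and all involutions. This is clear for (ii),
and \eqref{table} shows it for (iv). For (iii), take $\Phi=\gp{x^2,y^2}$. If
$m\in M$ and $k\in Q_8$, then $m^2\in\{1,x^2,y^2\}$ and $k^2\in\{1,x^2y^2\}$,
so $(mk)^2=1$ forces $m^2=k^2=1$ and hence $m,k\in\Phi$. In all these types,
then, the squares of the noncentral elements $g$, $h$, $gh$ are involutions
in $\Phi$. Were they distinct, we would have $(gh)^2=g^2h^2$, that is,
$hg=gh$. So $(*)$ holds, and the Theorem is proved.

\end{document}
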